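\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Scattering for the Vlasov--Poisson system\\ below the critical decay rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider classical solutions of the three-dimensional Vlasov--Poisson system with no restriction on size or symmetry. Modified scattering is known to occur if the electric field decays faster than the scale-invariant rate $t^{-5/3}$. We prove that decay at a rate $t^{-b}$ with $b>3/2$ already forces an open and dense set of particles to scatter. It also gives the optimal decay of the density and the field outside a compact set of velocities of dimension less than three. The main step is a theorem about arbitrary time-dependent potential forces with this decay: the asymptotic velocities of any open set of particles fill a set with nonempty interior. Its proof uses Hofer's energy--capacity inequality, and the exponent $3/2$ in it is optimal.
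\end{abstract}

\section{Introduction}
\subsection{The main results}
A collisionless plasma with one species of charge is described by the Vlasov--Poisson system
\begin{equation}\label{VP}
\left\{\begin{aligned}
&\partial_t f+v\cdot\nabla_x f+E\cdot\nabla_v f=0,\\
&\rho(t,x)=\int_{\R^3}f(t,x,v)\,dv,\\
&E(t)=\mcK*\rho(t),\qquad \mcK(x)=x/|x|^3 .
\end{aligned}\right.
\end{equation}
We take a nonzero initial datum $0\le f_0\in C^1_c(\R^6)$, with support $S$ and mass $M$. For $z=(x,v)\in\R^6$, let $Z_t(z)=(X(t,z),V(t,z))$ be the characteristic defined by
\begin{equation}\label{char}
\dot X=V,\qquad \dot V=E(t,X),\qquad Z_0(z)=z.
\end{equation}

Ben-Artzi, Calogero and Pankavich \cite{BCP} showed that $\rho$ and $E$ can be arbitrarily large at an arbitrarily late time. Behind their work lies the question of what a large solution does afterwards. One would like to know whether $\rho$ and $E$ eventually decay like $t^{-3}$ and $t^{-2}$, and whether the particles become free up to a logarithmic correction. We study this question under the much weaker decay assumption
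\begin{equation}\label{H}
\|E(t)\|_\infty\le C_0(1+t)^{-b}\quad\text{for all }t\ge0,\qquad\text{where }\ \tfrac32<b<2 .
\end{equation}
Under \eqref{H}, the velocity $V(t,z)$ converges uniformly to a continuous function $V_\infty(z)$. Let $\nu$ be the image of the measure $f_0\,dz$ under $V_\infty$.

\begin{theorem}\label{T1}
Let $f$ be a solution of \eqref{VP} that satisfies \eqref{H}. Then there is a compact set $\Sigma\subset\R^3$, of upper box dimension at most $3(2-b)/(b-1)<3$, with the following properties.
\begin{enumerate}
\item The field $E_\infty=\mcK*\nu$ is well defined and continuous on $\Omega=\R^3\setminus\Sigma$. There is a continuous function $f_\infty$ on $\R^3\times\Omega$ such that, for every compact $Q\subset\Omega$,
\[
\rho(t,x)\le C_Q\,t^{-3},\qquad |E(t,x)|\le C_Q\,t^{-2}\qquad\text{if } t\ge1,\ x/t\in Q,
\]
and, as $t\to\infty$,
\[
f\big(t,x+tv-E_\infty(v)\log t,v\big)\to f_\infty(x,v)\qquad\text{uniformly on }\R^3\times Q .
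\]
\item The compact set $N=\{z\in S: V_\infty(z)\in\Sigma\}$ is nowhere dense. Every particle in the relatively open and dense set $S\setminus N$ scatters, in the sense that $X-tV+E_\infty(V)\log t$ has a limit.
\item The support of $\nu$ is the closure of the open set $\{v\in\Omega:\int f_\infty(x,v)\,dx>0\}$. In particular, $f_\infty\not\equiv0$.
\end{enumerate}
\end{theorem}

The main point is the second statement. The first alone would allow the whole plasma to concentrate on the small set $\Sigma$, in which case $f_\infty$ would vanish. The usual volume count rules this out only for $b>5/3$. Indeed, \eqref{H} gives $|X-tV|\le Ct^{2-b}$ on $S$, so Liouville's theorem gives $\rho\le Ct^{3-3b}$. This is below the density $t^{-2}$ at which the self-interaction matters exactly when $b>5/3$. To go further we use that the flow is symplectic, not merely volume preserving.

The tool is the following theorem, in which the field need not be self-consistent. We write $e(K)$ for the displacement energy of a compact set $K$; see Section~\ref{hofer}.

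\begin{theorem}\label{T2}
Let $E=-\nabla_xU$ be a continuous field on $[0,\infty)\times\R^3$ that is Lipschitz in $x$, uniformly on bounded time intervals, and satisfies \eqref{H}. Let $K\subset\R^6$ be compact and let $0<\eps\le1$. If $V_\infty(K)$ contains no open ball of radius $\eps$, then
\[
e(K)\le C\eps^{\frac{2b-3}{b-1}} .
\]
Consequently, if $K$ is a closed ball of radius $\delta\le1$, then $V_\infty(K)$ contains a ball of radius $c\,\delta^{\frac{2(b-1)}{2b-3}}$. The constants $C,c>0$ depend only on $C_0$, $b$ and $\max_K|x|$.
\end{theorem}

The exponent $3/2$ in Theorem~\ref{T2} cannot be reached. Take $u\in C_c^\infty(\R^3)$ with $u(y)=|y|^2$ for $|y|\le1$, and put $U(t,x)=(1+t)^{-1}u(x/\sqrt{1+t})$. Then $\|E(t)\|_\infty=C(1+t)^{-3/2}$. In the region $|X|\le\sqrt{1+t}$ the equation of motion is $\ddot X=-2(1+t)^{-2}X$, with fundamental solutions $(1+t)^{(1\pm i\sqrt7)/2}$. All characteristics that start near $z=0$ therefore stay in this region and have $V_\infty=0$.

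These results do not settle the large-data problem. Theorem~\ref{T1} assumes \eqref{H}, which we do not prove for general data, and we do not show that $N$ has measure zero. On the other hand, the sign of the force is never used, so the theorem holds in the gravitational case as well.

\subsection{Background and previous results}
Classical solutions of \eqref{VP} are global, by Pfaffelmoser \cite{Pf} and Lions and Perthame \cite{LP}. For small data, Bardos and Degond \cite{BD} obtained the optimal decay rates, and modified scattering was proved in \cite{CK,IPWW,FOPW}. For spherically symmetric data of any size, the decay is due to Horst \cite{Horst} and the precise asymptotics to Pankavich \cite{Pa1}. Bigorgne \cite{Big} proved that these symmetric solutions are asymptotically stable. The behaviour of general large solutions is listed as an open problem in \cite{BCP,FOPW}.

For general data, Illner and Rein \cite{IR} and Perthame \cite{Pe} proved that
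\begin{equation}\label{IRP}
\iint|x-tv|^2f(t,x,v)\,dx\,dv\le C(1+t).
\end{equation}
Wang recently showed that the field decays at least like $t^{-13/63}$, up to logarithms \cite{W1}, and that the velocity support stays bounded \cite{W2}.

The work closest to ours is that of Pankavich \cite{Pa2}. He proves optimal decay and modified scattering of all particles when $\|E(t)\|_\infty\le Ct^{-b}$ with $b>5/3$. That exponent is critical for the rescaling $f\mapsto f(\lambda t,\lambda^{1/3}x,\lambda^{-2/3}v)$, which preserves \eqref{VP}, $\|f\|_\infty$ and $\sup_t t^{5/3}\|E(t)\|_\infty$. The new range in Theorem~\ref{T1} is thus $3/2<b\le5/3$. Its lower end corresponds to $|x-tv|\sim t^{1/2}$, which is the size that \eqref{IRP} guarantees in mean square for every solution.

Several ideas in the proofs come from elsewhere. We bound the size of $\Sigma$ by a one-scale regularity criterion and a covering, as in the partial regularity theory of Caffarelli, Kohn and Nirenberg \cite{CKN}. The only deep input is Hofer's inequality \cite{Ho}, a relative of Gromov's non-squeezing theorem \cite{Gr}. Lemma~\ref{cover} uses the commutator estimate of Eliashberg and Polterovich \cite{ElP}, in the spirit of the non-displaceable fibre theorem of Entov and Polterovich \cite{EnP}. Irie \cite{Irie} bounded the symplectic capacity of the disc cotangent bundle of a domain by its inradius, and Theorem~\ref{T2} can be seen as an infinite-time analogue of that bound. For the classical scattering theory of time-decaying forces, where wave operators are built using bounds on $\nabla E$, see \cite{DG}.

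\subsection{Expanding coordinates}
Put $\beta=2-b\in(0,\frac12)$. For $t\ge1$ we use the variables
\[
Y=X/t,\qquad \Xi=X-tV,
\]
which satisfy $\dot Y=-\Xi/t^2$, $\dot\Xi=-tE(t,X)$ and $Y-V=\Xi/t$. Let $K\subset\R^6$ be compact. Integrating \eqref{H}, we find $C_1\ge1$, depending only on $C_0$, $b$ and $\max_K|x|$, such that with
\[
\varrho(t)=C_1t^{\beta-1}
\]
we have, for $1\le t\le t'\le\infty$,
\begin{align}
&|V(t',z)-V(t,z)|\le\varrho(t) &&\text{for all } z\in\R^6,\label{dV}\\
&|\Xi(t,z)|\le C_1t^\beta,\qquad |Y(t,z)-V_\infty(z)|\le\varrho(t) &&\text{for all } z\in K.\label{dY}
\end{align}

For a solution of \eqref{VP} we take $K=S$ and define
\[
\sigma_t(y)=t^3\rho(t,ty),\qquad F_t(y)=t^2E(t,ty).
\]
Then $\sigma_t\,dy$ is the image of $f_0\,dz$ under $Y(t,\cdot)$, and
\begin{equation}\label{F}
F_t(y)=\int\mcK\big(y-Y(t,z')\big)f_0(z')\,dz',\qquad \|F_t\|_\infty\le C_0t^\beta,\qquad \dot\Xi=-\frac{F_t(Y)}{t}.
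\end{equation}
The map $z\mapsto(Y,\Xi)$ is a volume-preserving diffeomorphism. Hence, for a Borel set $G\subset S$, a continuous map $g:\R^3\to\R^3$ and a fixed time $t$,
\begin{equation}\label{Liou}
|\Xi-g(Y)|\le P\ \text{ on } G\quad\Longrightarrow\quad \int_{G\cap\{Y\in B\}}f_0\,dz\le \tfrac{4\pi}{3}\|f_0\|_\infty P^3|B|
\end{equation}
for every Borel set $B\subset\R^3$.

We call a velocity $v$ \emph{regular} if there are $r,C>0$ such that
\[
|\Xi(t,z)|\le C\log(2t)\qquad\text{for all } t\ge1 \text{ and all } z\in S \text{ with } |V_\infty(z)-v|<r .
\]
The set $\Sigma$ of Theorem~\ref{T1} consists of the velocities that are not regular. It is closed and contained in $V_\infty(S)=\supp\nu$, so it is compact.

\subsection{Paper organization}
Section~\ref{proofs} recalls the displacement energy and derives the two theorems from five lemmas, which are proved in Section~\ref{lemmas}. Theorem~\ref{T2} depends only on Lemmas~\ref{widen} and~\ref{cover}, and it is used in the proof of Theorem~\ref{T1}.

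\section{Proof of the main results}\label{proofs}

\subsection{Displacement energy}\label{hofer}
Let $\mcH$ be the group of time-one maps of the systems $\dot x=\nabla_vH$, $\dot v=-\nabla_xH$ with $H\in C_c^\infty([0,1]\times\R^6)$. The Hofer norm of $\psi\in\mcH$ is
\[
\|\psi\|=\inf\int_0^1\Big(\max_zH(\tau,z)-\min_zH(\tau,z)\Big)\,d\tau,
\]
where the infimum runs over all $H$ that generate $\psi$. If $\Phi$ is any smooth symplectic diffeomorphism of $\R^6$, not necessarily of compact support, then $\Phi\psi\Phi^{-1}\in\mcH$. Moreover,
\begin{equation}\label{norm}
\|\psi\varphi\|\le\|\psi\|+\|\varphi\|,\qquad \|\psi^{-1}\|=\|\psi\|,\qquad \|\Phi\psi\Phi^{-1}\|=\|\psi\|.
\end{equation}
These elementary facts can be found in \cite[Chapter 5]{HZ}.

The displacement energy of a compact set $K\subset\R^6$ is
\[
e(K)=\inf\{\|\psi\|:\ \psi\in\mcH,\ \psi(K)\cap K=\emptyset\}.
\]
By \eqref{norm}, $e(\Phi(K))=e(K)$. Hofer's energy--capacity inequality (\cite{Ho}, \cite[Chapter 5]{HZ}) gives
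\begin{equation}\label{EC}
e(K)\ge\pi\delta^2\qquad\text{if $K$ contains a ball of radius $\delta$.}
\end{equation}

We also need the energy required to move $K$ off a closed set of velocities $A\subset\R^3$:
\[
e(K,A)=\inf\{\|\psi\|:\ \psi\in\mcH,\ \psi(K)\cap(\R^3\times A)=\emptyset\}.
\]
The closed $r$-neighbourhood of $A$ is denoted by $A^r$.

\subsection{Proof of Theorem~\ref{T1}}
A velocity with little mass near it, at one sufficiently small scale, is regular. This makes $\Sigma$ small, and Theorem~\ref{T2} then prevents an open set of particles from ending in $\Sigma$.

\begin{proof}
Fix $D>3\beta/(1-\beta)$. By Lemma~\ref{crit} there is $R_0>0$ such that $\nu(\bar B(v,R))>R^D$ for all $v\in\Sigma$ and all $R\le R_0$. Hence there are at most $MR^{-D}$ disjoint closed balls of radius $R$ with centres in $\Sigma$. The upper box dimension of $\Sigma$ is therefore at most
\[
\frac{3\beta}{1-\beta}=\frac{3(2-b)}{b-1}<3 .
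\]
In particular, $\Sigma$ has empty interior.

Lemma~\ref{reg} and a finite covering of $Q$ give the statement about $E_\infty$ and the bounds on $\rho$ and $E$. They also show that the maps
\begin{equation}\label{W}
W_t(z)=\Big(\Xi(t,z)+E_\infty\big(V(t,z)\big)\log t,\ V(t,z)\Big)
\end{equation}
converge uniformly on $S\cap V_\infty^{-1}(Q)$, for every compact $Q\subset\Omega$. The limit $W:S\setminus N\to\R^3\times\Omega$ is continuous. Its second component is $V_\infty$, so it is injective by Lemma~\ref{reg}. Define $f_\infty=f_0\circ W^{-1}$ on the range of $W$, and $f_\infty=0$ elsewhere on $\R^3\times\Omega$.

Let $h_t(x,v)=f(t,x+tv-E_\infty(v)\log t,v)$. The map $W_t$ is a bijection from $\{z\in\R^6:V(t,z)\in\Omega\}$ onto $\R^3\times\Omega$, and $h_t\circ W_t=f_0$. We claim that
\begin{equation}\label{cc}
h_{t_n}(\zeta_n)\to f_\infty(\zeta)\qquad\text{whenever } t_n\to\infty \text{ and } \zeta_n\to\zeta\in\R^3\times\Omega .
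\end{equation}
Put $z_n=W_{t_n}^{-1}(\zeta_n)$, so that $h_{t_n}(\zeta_n)=f_0(z_n)$. Let $z$ be a limit point of those $z_n$ that lie in $S$. Then $V_\infty(z)\in\Omega$ by \eqref{dV}, and $W(z)=\zeta$ by uniform convergence. So $f_0(z_n)\to f_\infty(\zeta)$ along these indices, while $f_0(z_n)=0$ for the others. This proves \eqref{cc} if $f_\infty(\zeta)=0$.

If $f_\infty(\zeta)>0$, then $\zeta=W(z)$, where $z$ is the centre of a closed ball $B\subset S\setminus N$. Since $W$ is continuous and injective, its degree on $B$ at $\zeta$ is $\pm1$. Uniform convergence on $B$ gives $\zeta_n\in W_{t_n}(B)$ for large $n$. Thus $z_n\in S$ for large $n$, and \eqref{cc} holds in this case too.

By \eqref{cc}, $f_\infty$ is continuous and $h_t\to f_\infty$ locally uniformly. The uniform convergence of $W_t$ over a compact neighbourhood of $Q$ shows that, for large $t$, the restrictions of $h_t$ to $\R^3\times Q$ are supported in a fixed bounded set. This completes the proof of the first statement.

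Next, $V_\infty(N)\subset\Sigma$ contains no open ball. Theorem~\ref{T2}, applied for every $\eps\in(0,1]$, gives $e(N)=0$. By \eqref{EC}, the compact set $N$ has empty interior. Since $S$ is the closure of the open set $\{f_0>0\}$, the set $\{f_0>0\}\setminus N$ is dense in $S$. Together with the convergence of \eqref{W}, this proves the second statement.

Finally, the function $v\mapsto\int f_\infty(x,v)\,dx$ is continuous on $\Omega$. It is positive exactly on $V_\infty(\{f_0>0\}\setminus N)$, which is a dense subset of $V_\infty(S)=\supp\nu$. This is the third statement.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
If $V_\infty(K)$ contains no ball, then at late times the particles of $K$ miss a fine net of velocities. We carry this information backwards in time. Over a dyadic interval, velocities change by about $t^{\beta-1}$, and widening the holes by this amount costs an energy of about $t^{\beta-1}t^\beta$. These costs are summable precisely when $b>3/2$.

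\begin{proof}
For each $k\in\mathbb Z^3$ choose $a_k\in B(\eps k,\eps)\setminus V_\infty(K)$. Sort these points into sets $A_1,\dots,A_{1000}$ according to the class of $k$ modulo $10\mathbb Z^3$. Distinct points of one set $A_j$ are at least $8\eps$ apart. Every point of $\R^3$ is at distance less than $2\eps$ from some $a_k$, so the interiors of the sets $A_j^{2\eps}$ cover $\R^3$.

We take $C_1$ large enough that \eqref{dV} and \eqref{dY} hold for every field that satisfies \eqref{H} with $2C_0$ in place of $C_0$. Define $T\ge1$ by $\varrho(T)=\eps$, and put $t_i=2^iT$ and $K_i=Z_{t_i}(K)$. The closed set $\bigcup_jA_j$ is disjoint from the compact set $V_\infty(K)$. By \eqref{dV} there is therefore an $n$ with
\begin{equation}\label{miss}
K_n\cap(\R^3\times A_j)=\emptyset\qquad\text{for all } j .
\end{equation}

From now on only the flow on $[0,t_n]$ is used, so we may assume that $E$ is smooth. Indeed, extend $E$ by $E(t)=E(0)$ for $t<0$ and mollify it in $(t,x)$ at a small scale. The new field is a gradient and satisfies \eqref{H} with $2C_0$. By Gronwall's inequality its flow on $[0,t_n]\times K$ is close to the old one, so \eqref{miss} persists. Each $Z_t$ is now a smooth symplectic diffeomorphism of $\R^6$.

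Fix $A=A_j$ and $0\le i<n$. Put $r=\varrho(t_i)\le\eps$ and $\Phi=Z_{t_{i+1}}Z_{t_i}^{-1}$. By \eqref{dV},
\[
\Phi(\R^3\times A)\subset\R^3\times A^r .
\]
Hence, if $\psi(K_{i+1})$ is disjoint from $\R^3\times A^r$, then $\Phi^{-1}\psi\Phi(K_i)$ is disjoint from $\R^3\times A$. Using \eqref{norm}, and then Lemma~\ref{widen} with the bound \eqref{dY}, we obtain
\[
e(K_i,A)\le e(K_{i+1},A^r)\le e(K_{i+1},A)+3C_1^2\,t_i^{\beta-1}t_{i+1}^\beta .
\]
By \eqref{miss}, $e(K_n,A)=0$. Since $2\beta-1<0$, summation over $i$ gives $e(K_0,A)\le CT^{2\beta-1}$, with $C$ independent of $n$. One more application of Lemma~\ref{widen}, with $r=2\eps$, gives
\[
e(K_0,A^{2\eps})\le CT^{2\beta-1}+6\eps C_1T^\beta\le CT^{2\beta-1}.
\]
Lemma~\ref{cover} now yields
\[
e(K)=e(K_0)\le2\sum_{j=1}^{1000}e(K_0,A_j^{2\eps})\le CT^{2\beta-1}\le C\eps^{\frac{1-2\beta}{1-\beta}}=C\eps^{\frac{2b-3}{b-1}} .
\]
If $K$ is a ball of radius $\delta$, this contradicts \eqref{EC} when $\eps=c\,\delta^{2(b-1)/(2b-3)}$ with $c$ small. So $V_\infty(K)$ contains a ball of that radius.
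\end{proof}

\section{Lemmas}\label{lemmas}
The first lemma bounds the cost of widening holes in velocity space. The cost does not depend on how many holes there are or on how small they were to begin with.

\begin{lemma}\label{widen}
Let $r,P>0$ and $t\in\R$. Suppose that distinct points of $A\subset\R^3$ are at least $4r$ apart, and that $K\subset\{|x-tv|\le P\}$ is compact. Then
\[
e(K,A^r)\le e(K,A)+3rP .
\]
\end{lemma}

\begin{proof}
Let $\psi\in\mcH$ be such that $\psi(K)$ is disjoint from $\R^3\times A$. By compactness, $\psi(K)$ is disjoint from $\R^3\times A^\eta$ for some $\eta\in(0,r)$. Choose $\lambda\in C_c^\infty((0,2r))$ with $0\le\lambda\le r$ and $\lambda=r$ on $[\eta,r]$, and set
\[
w(v)=\sum_{a\in A}\lambda(|v-a|)\frac{v-a}{|v-a|},\qquad H(x,v)=-(x-tv)\cdot w(v).
\]
The terms of the sum have disjoint supports, so $w$ is smooth and $|w|\le r$. Here $t$ is a fixed parameter, and $H$ is autonomous. Hamilton's equations for $H$ consist of $\dot v=w(v)$ and an equation that is affine in $x$, so their flow $\Phi^\tau$ is complete. Put $\Phi=\Phi^1$.

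The flow of $w$ moves points radially away from each $a\in A$, with speed $r$ when $\eta\le|v-a|\le r$. In unit time it therefore carries the complement of $A^\eta$ into the complement of $A^r$. Hence $\Phi\psi(K)$ is disjoint from $\R^3\times A^r$.

We have $|H|\le rP$ on $K$. Since $H$ is conserved, the same bound holds on the compact set $\bigcup_{0\le\tau\le1}\Phi^\tau(K)$. Choose $\chi\in C_c^\infty(\R^6;[0,1])$ that equals $1$ near this set and is supported in $\{|H|<\frac32rP\}$. The time-one map $\varphi\in\mcH$ of $\chi H$ agrees with $\Phi$ on $K$, and $\|\varphi\|\le3rP$.

Now let $\psi'=(\Phi\psi\Phi^{-1})\varphi\in\mcH$. Then $\psi'(K)=\Phi\psi(K)$, and $\|\psi'\|\le\|\psi\|+3rP$ by \eqref{norm}. Taking the infimum over $\psi$ proves the lemma.
\end{proof}

The second lemma says that a set is cheap to displace if it is cheap to move off each member of a finite cover of velocity space.

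\begin{lemma}\label{cover}
Let $O_1,\dots,O_m\subset\R^3$ be closed sets whose interiors cover $\R^3$. Then every compact $K\subset\R^6$ satisfies
\[
e(K)\le2\sum_{j=1}^me(K,O_j).
\]
\end{lemma}

\begin{proof}
Let $\psi_j\in\mcH$ be such that $\psi_j(K)$ is disjoint from $\R^3\times O_j$. Take a smooth partition of unity $\chi_1,\dots,\chi_m$ on $\R^3$ with $\supp\chi_j\subset O_j$, and a number $L>\operatorname{diam}K$. The maps
\[
G_j(x,v)=\big(x+L\nabla(v_1\chi_j)(v),\,v\big)
\]
are symplectic. Their product $G_1\cdots G_m$ is the translation by $L$ in the $x_1$ direction, which displaces $K$. Moreover $G_j$ fixes every point of $\psi_j(K)$, so $G_j'=\psi_j^{-1}G_j\psi_j$ fixes every point of $K$.

Define $\varphi_{m+1}=\mathrm{id}$ and $\varphi_j=G_j\cdots G_m\,(G_j'\cdots G_m')^{-1}$. Then $\varphi_1$ agrees with $G_1\cdots G_m$ on $K$, so $\varphi_1(K)\cap K=\emptyset$. On the other hand,
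\[
\varphi_j=\big(G_j\varphi_{j+1}G_j^{-1}\big)\big(G_j\psi_j^{-1}G_j^{-1}\big)\psi_j .
\]
By \eqref{norm} and downward induction, $\varphi_j\in\mcH$ and $\|\varphi_j\|\le\|\varphi_{j+1}\|+2\|\psi_j\|$. Hence $e(K)\le2\sum_j\|\psi_j\|$, and the lemma follows.
\end{proof}

In the remaining lemmas, $f$ is a solution of \eqref{VP} that satisfies \eqref{H}, and constants may depend on $f_0$, $C_0$ and $b$. We start with a consequence of Gauss's law.

\begin{lemma}\label{gauss}
For all $w\in\R^3$ and $d>0$ we have $\nu(\bar B(w,d))\le Cd^{\,2-\frac{\beta}{1-\beta}}$.
\end{lemma}

\begin{proof}
For $d>C_1$ this follows from $\nu(\R^3)=M$. Otherwise choose $t\ge1$ with $\varrho(t)=d$. By \eqref{dY}, the identity $\nabla\cdot F_t=4\pi\sigma_t$ and \eqref{F},
\[
\nu(\bar B(w,d))\le\int_{\bar B(w,2d)}\sigma_t\,dy\le4d^2\|F_t\|_\infty\le4C_0d^2(C_1/d)^{\frac\beta{1-\beta}}.\qedhere
\]
\end{proof}

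Next comes the regularity criterion. Its proof advances in time steps so short that \eqref{H} by itself controls the change of $\Xi$ during one step. At each step the ball of controlled velocities shrinks a little. The total loss is finite, again because $b>3/2$.

\begin{lemma}\label{crit}
Let $D>3\beta/(1-\beta)$. There is $R_0>0$ such that $v$ is regular whenever $\nu(\bar B(v,R))\le R^D$ for some $R\in(0,R_0]$.
\end{lemma}

\begin{proof}
Put $\gamma=(1-\beta)/\beta>1$ and $\Lambda=1+4\sum_{k\ge1}k^{-\gamma}$. We take $R_0\le\frac12$, set $r=R/\Lambda$, and define $T$ by $\varrho(T)=r$. Thus $T$ is large if $R_0$ is small. For $n\ge1$ let
\[
t_n=n^{1/\beta}T,\qquad I_n=[t_n,t_{n+1}],\qquad r_n=\varrho(t_n)=rn^{-\gamma},
\]
\[
\Gamma_n=\Big\{z\in S:\ |V_\infty(z)-v|\le r+4\sum_{k\ge n}r_k\Big\}.
\]
The sets $\Gamma_n$ decrease, and the mass of $\Gamma_1$ is at most $R^D$. By \eqref{F}, along any characteristic,
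\begin{equation}\label{step}
\int_{I_n}|\dot\Xi|\,dt\le\frac{C_0}\beta\big(t_{n+1}^\beta-t_n^\beta\big)=\frac{C_0}\beta T^\beta .
\end{equation}

We prove by induction that
\begin{equation}\label{ind}
|\Xi(t,z)|\le P_n:=AT^\beta(1+\log n)\qquad\text{for } t\in I_n,\ z\in\Gamma_n,
\end{equation}
where $A=C_1+(C_0+C_2+1)/\beta$ and $C_2$ is the constant in \eqref{far} below. For $n=1$ this follows from \eqref{dY} and \eqref{step}.

Assume \eqref{ind} for the indices $1,\dots,n$. Fix $t\in I_n$ and $z\in\Gamma_{n+1}$, and write $y=Y(t,z)$ and $w=V_\infty(z)$. We estimate the integral \eqref{F} for $F_t(y)$. For $1\le k\le n$ the definition of $\Gamma_k$ gives
\[
G_k:=\{z'\in S:\ |V_\infty(z')-w|\le4r_k\}\subset\Gamma_k .
\]

If $z'\in S\setminus G_1$, then $|y-Y(t,z')|\ge\frac12|V_\infty(z')-w|$ by \eqref{dY}. Lemma~\ref{gauss} gives
\begin{equation}\label{far}
\int_{S\setminus G_1}\frac{f_0(z')\,dz'}{|y-Y(t,z')|^2}\le8\int_{4r}^\infty\nu(\bar B(w,s))\frac{ds}{s^3}\le Cr^{-\frac\beta{1-\beta}}=C_2T^\beta,
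\end{equation}
where $C_2$ does not depend on $A$, $R$ or $n$.

For the remaining particles, let $\mu(s)$ be the mass of $\{z'\in G_1:|y-Y(t,z')|\le s\}$. Clearly $\mu(s)\le R^D$. We claim that also
\begin{equation}\label{mu}
\mu(s)\le C(AT^\beta)^3s^3(1+|\log s|)^3\qquad\text{for all } s>0 .
\end{equation}
At time $t_k$ the particles of $G_k$ satisfy $|Y-w|\le5r_k$ and $|\Xi|\le P_k$. So by \eqref{Liou} the mass of $G_k$ is at most $CP_k^3r_k^3$. With $k=1$, this proves \eqref{mu} for $s>2r$.

For $s\le2r$, let $k\le n$ be the largest index with $s\le2r_k$. The particles counted by $\mu(s)$ satisfy $|V_\infty(z')-w|\le s+2r_n\le4r_k$, so they lie in $G_k$. There are two cases.
\begin{itemize}
\item If $k=n$, then \eqref{ind} and \eqref{Liou} at time $t$ give $\mu(s)\le CP_k^3s^3$.
\item If $k<n$, then $s>2r_{k+1}\ge2^{1-\gamma}r_k$, and the bound on the mass of $G_k$ again gives $\mu(s)\le CP_k^3s^3$.
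\end{itemize}
In both cases $k\le k^\gamma\le2r/s\le1/s$, and \eqref{mu} follows.

Since $D>3\beta/(1-\beta)$, we can fix $\kappa\in(0,\frac13)$ so close to $\frac13$ that
\[
\beta':=3\beta(1-\kappa)-\kappa D(1-\beta)<\beta .
\]
For $s\le1$ we take the geometric mean of the two bounds on $\mu$, with weight $\kappa$ on $R^D=CT^{-D(1-\beta)}$. This gives
\begin{align*}
\int_{G_1}\frac{f_0(z')\,dz'}{|y-Y(t,z')|^2}&=2\int_0^\infty\mu(s)\frac{ds}{s^3}\\
&\le CR^{\kappa D}(AT^\beta)^{3(1-\kappa)}\int_0^1\frac{(1+|\log s|)^3}{s^{3\kappa}}\,ds+R^D
\le CA^3T^{\beta'}+1 .
\end{align*}
If $R_0$ is small enough, independently of $n$ and $v$, the right side is at most $T^\beta$. Together with \eqref{far}, we obtain
\[
|F_t(Y(t,z))|\le(C_2+1)T^\beta\qquad\text{for } t\in I_n,\ z\in\Gamma_{n+1}.
\]
Since $\Gamma_{n+1}\subset\Gamma_{k+1}$, the same bound holds on $I_k$ for every $k\le n$. By \eqref{dY}, \eqref{F} and \eqref{step}, for $z\in\Gamma_{n+1}$ and $t\in I_{n+1}$ we have
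\[
|\Xi(t,z)|\le C_1T^\beta+(C_2+1)T^\beta\,\frac{\log(n+1)}\beta+\frac{C_0}\beta T^\beta\le P_{n+1}.
\]
This closes the induction.

A particle with $|V_\infty(z)-v|<r$ belongs to every $\Gamma_n$, and $\log n\le\log t$ on $I_n$. Hence \eqref{ind}, together with \eqref{dY} for $t\le T$, shows that $v$ is regular.
\end{proof}

The last lemma turns logarithmic growth of $\Xi$ into optimal decay and scattering. It is a local version of the arguments in \cite{IPWW,Pa2}.

\begin{lemma}\label{reg}
Every regular velocity $v_0$ is the centre of an open ball $O$ with the following properties.
\begin{enumerate}
\item $\sigma_t$ and $F_t$ are bounded on $O$, uniformly for $t\ge1$.
\item $E_\infty=\mcK*\nu$ is well defined and continuous on $O$, and $F_t\to E_\infty$ uniformly there.
\item The maps $W_t$ in \eqref{W} converge uniformly on $S\cap V_\infty^{-1}(O)$ to a bounded injective map.
\end{enumerate}
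\end{lemma}

\begin{proof}
Let $r$ be as in the definition of regularity, and write $B_\theta=B(v_0,\theta r)$. It suffices to consider large $t$, and constants may now depend on $v_0$. By \eqref{dY}, a particle with $Y\in B_{3/4}$ has $V_\infty\in B_1$. So \eqref{Liou} gives $\sigma_t\le C\log^3t$ on $B_{3/4}$.

Let $\mcK_\ell(y)=y/\max(|y|,\ell)^3$. This kernel has Lipschitz constant at most $2\ell^{-3}$, and $\|\mcK-\mcK_\ell\|_{L^1}\le4\pi\ell$, the difference being supported in $\{|y|\le\ell\}$. Let $t\le t'\le2t$, and let $y,y'\in B_{1/2}$ satisfy $|y-y'|\le\varrho(t)$. On $S$ we have $|Y(t)-Y(t')|\le2\varrho(t)$. Splitting the kernel in \eqref{F} with $\ell=\varrho(t)^{1/4}$ therefore gives
\[
|F_t(y)-F_{t'}(y')|\le C\ell\log^3t+6M\varrho(t)\ell^{-3}\le Ct^{-1/8}.
\]
Summing over dyadic times, we see that $F_t$ converges uniformly on $B_{1/2}$ to a bounded continuous field $F_\infty$, and that
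\begin{equation}\label{Fconv}
|F_t(y)-F_\infty(y')|\le Ct^{-1/8}\qquad\text{if } y,y'\in B_{1/2},\ |y-y'|\le\varrho(t).
\end{equation}

For $z\in S$ with $V_\infty(z)\in B_{1/4}$, it follows from \eqref{dY}, \eqref{F} and \eqref{Fconv} that
\[
\Big|\frac d{dt}\big(\Xi+F_\infty(V_\infty)\log t\big)\Big|=\frac{|F_\infty(V_\infty)-F_t(Y)|}t\le Ct^{-9/8}.
\]
So $\Xi+F_\infty(V_\infty)\log t$ converges uniformly to a bounded limit. By \eqref{dV} and \eqref{Fconv}, the expressions $\Xi+F_t(Y)\log t$ and $\Xi+F_\infty(V)\log t$ converge uniformly to the same limit.

We now apply \eqref{Liou} with $g=-(\log t)F_t$, and find $\sigma_t\le C$ on $B_{1/8}$. Since $\sigma_t\,dy$ converges weakly to $\nu$, the measure $\nu$ has a bounded density there. On $B_{1/16}$ we thus have $|F_t-\mcK_\ell*\sigma_t|\le C\ell$ for small $\ell$. Letting $t\to\infty$ and then $\ell\to0$ shows that $F_\infty=\mcK*\nu$ on $B_{1/16}$. With $O=B_{1/32}$, this proves everything except injectivity.

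The bounds on $\sigma_t$ and on its mass give the standard log-Lipschitz estimate
\[
|F_t(y)-F_t(y')|\le C|y-y'|\log\frac1{|y-y'|}\qquad\text{for } y,y'\in B_{1/16},\ |y-y'|\le\tfrac12 .
\]
Suppose that $W_t(z)$ and $W_t(z')$ have the same limit, and use primes for quantities attached to $z'$. Then $Y-Y'\to0$ and $\Xi-\Xi'\to0$. Put $q(t)=|X-X'|=t|Y-Y'|$. From $\dot Y=-\Xi/t^2$ we get $q(t)\le\sup_{\tau\ge t}|\Xi-\Xi'|$, so $q\to0$. By \eqref{F}, for large $t$,
\[
q(t)\le C\int_t^\infty\frac{q(\tau)}{\tau^2}\log\frac\tau{q(\tau)}\,d\tau\le C\int_t^\infty\frac{\log\tau}{\tau^2}\;q(\tau)\log\frac1{q(\tau)}\,d\tau .
\]
The weight $\tau^{-2}\log\tau$ is integrable, so Osgood's lemma gives $q(t)=0$ for large $t$. Uniqueness for \eqref{char} then gives $z=z'$.
\end{proof}

\end{document}
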